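\documentclass[11pt]{amsart}
\usepackage[a4paper,vmargin=3.5cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate,times}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\Oscr{\mathscr{O}}
\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{CP}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\pagestyle{plain}

\begin{center}
{\bf\Large An elementary construction of proper holomorphic\\[1mm]
embeddings with small limit sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.5cm}

{\small
\noindent{\bf Abstract}\
Forstneri\v c proved that a Stein manifold of dimension $n$ has a proper holomorphic
embedding in $\C^{n+1}\times\C^n$ with image in $\{|w|<h(|z|)\}$, however slowly the
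positive function $h$ increases to infinity. We give a short proof of his theorem,
including the statements on immersions and on approximation. It uses the Oka--Weil theorem,
general position, and an explicit series of Gaussians. Neither the Oka principle nor
any earlier existence theorem for proper holomorphic maps is needed.
}

\smallskip
\noindent{\bf Keywords:} Stein manifold, proper holomorphic map, Hartogs domain

\noindent{\bf MSC (2020):} Primary 32H02; Secondary 32E10, 32E30

\section{The main result}\label{sec:intro}

By the classical work of Remmert \cite{Remmert}, Narasimhan \cite{Narasimhan}, and
Bishop \cite{Bishop}, an $n$-dimensional Stein manifold can be mapped properly and
holomorphically to $\C^{n+1}$. Adding $n-1$ suitable functions makes this map an immersion,
and adding $n$ makes it an embedding. Forstneri\v c \cite[Theorem 1.1]{F2024} showed that the
additional components can be kept very small compared with the first $n+1$, even if the map
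is to approximate a given one on a compact set. We give an elementary proof of his theorem,
in the following form. All norms of vectors are Euclidean.

\begin{theorem}\label{th:main}
Let $X$ be a Stein manifold with $\dim X=n\ge1$, and let $h:[0,\infty)\to(0,\infty)$ be
continuous, increasing, and unbounded. Suppose that $f_0=(z_0,w_0)$ is a holomorphic map
from a neighbourhood of a compact $\Oscr(X)$-convex set $K\subset X$ to
$\C^{n+1}\times\C^p$, $p\ge0$, with $|w_0|<h(|z_0|)$ on $K$. Then $f_0$ is a uniform limit
on $K$ of proper holomorphic maps $f=(z,w):X\to\C^{n+1}\times\C^p$ which satisfy
\begin{equation}\label{eq:main}
	|w|<h(|z|)\quad\text{on } X,
\end{equation}
and which are immersions if $p\ge n-1$ and embeddings if $p\ge n$.

In particular, \eqref{eq:main} holds for some proper holomorphic embedding of $X$ in
$\C^{n+1}\times\C^n$ and for some proper holomorphic immersion of $X$ in
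$\C^{n+1}\times\C^{n-1}$.
\end{theorem}

The last assertion is the case when $K$ is a point and $f_0=0$. If $h(t)=o(t)$ as
$t\to\infty$, then \eqref{eq:main} confines the limit set of $f(X)$ in the hyperplane at
infinity to the subspace $\{w=0\}\cong\CP^n$. See \cite{F2024} for a discussion of
limit sets.

The proof in \cite{F2024}, which is the only one known to us, combines three substantial
results. The first is a theorem of Drinovec Drnov\v sek and Forstneri\v c \cite{DF} which
lifts the boundary of a strongly pseudoconvex domain, mapped to $\C^{n+1}$, with almost no
loss of norm in the interior. The second is Kusakabe's theorem \cite{Kusakabe} that the
complement of a closed ball in $\C^{n+1}$ is an Oka manifold. The third is the Oka principle
for maps to Oka manifolds. As noted in \cite{F2024}, the last two can be replaced by a more
involved argument of Forstneri\v c and Ritter \cite{FR}.

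We replace all three by a single operation,
\[
	z\ \longmapsto\ z+e^{mu}v,\qquad u\in\Oscr(X),\quad m\gg1,
\]
where $v:X\to\C^{n+1}\setminus\{0\}$ is holomorphic. It hardly changes $z$ where $\re u<0$,
and it makes $z$ large where $\re u>0$. Near the hypersurface $\re u=0$ it loses almost
nothing of the norm, provided that $v$ is almost orthogonal to $z$ there. The main point of
this note is that for generic $u$ one holomorphic map $v$ has this property on any given
compact part of the hypersurface (Lemma \ref{lem:key}). It is given by formula \eqref{eq:v}.
Thus there are no local corrections to glue and no iteration of small lifts.

Several of the ideas have a history. Making a map large by adding high powers of functions
goes back to \cite{Narasimhan,Bishop}. L\o w \cite{Low} and Forstneri\v c \cite{F1986}
constructed proper maps to balls by adding peak functions in almost orthogonal directions.
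Codimension one was reached with peak functions by Stens\o nes \cite{Stensones},
Hakim \cite{Hakim}, and Dor \cite{Dor1990,Dor1995}. Their method underlies \cite{DF} and is
the closest predecessor of Lemma \ref{lem:key}: our Gaussians are a flat counterpart of the
functions used there, which peak along totally real submanifolds. Splitting a series into
two parts which are never small at the same point is a device known from the work of Ramey
and Ullrich \cite{RU}; see also Abakumov and Doubtsov \cite{AD}.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Besides the theorems of Sard and Weierstrass, we use two textbook facts about a Stein
manifold $X$ of dimension $n$. Spaces of holomorphic maps carry the topology of uniform
convergence on compact sets.
\begin{enumerate}[\rm (A)]
\item \emph{The Oka--Weil theorem} \cite[Corollary 5.2.9]{Hormander}. A function holomorphic
near a compact $\Oscr(X)$-convex set is a uniform limit on this set of functions in $\Oscr(X)$.
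\item \emph{General position} \cite[Theorem 5.3.6]{Hormander}. Immersions are dense in
$\Oscr(X)^N$ if $N\ge2n$, and injective immersions are dense if $N\ge2n+1$.
\end{enumerate}
Statement (B) is a dimension count combined with Baire's theorem, and it says nothing about
properness. The inductive step is provided by the following result, which we prove in
Section \ref{sec:step}.

\begin{theorem}\label{th:step}
Let $K\subset L$ be compact sets in $X$, with $K$ being $\Oscr(X)$-convex, and let
$\phi:X\to\R$ be continuous. Every holomorphic map $z:X\to\C^{n+1}$ with $|z|>\phi$ on $K$
is a uniform limit on $K$ of holomorphic maps $\tilde z:X\to\C^{n+1}$ with
$|\tilde z|>\phi$ on $L$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
By (A) we may assume that $f_0$ is holomorphic on $X$. Replacing $h(t)$ by the smaller
function $(1-\eta e^{-t})h(t)$ for a small $\eta>0$, we may also assume that $h$ is strictly
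increasing. Extend $h$ to an increasing homeomorphism of $\R$, and choose a continuous
exhaustion function $\rho:X\to\R$ which is negative on $K$. For a map $f=(z,w)$ consider
the inequality
\begin{equation}\label{eq:good}
	|z|>\max\{\rho,\,h^{-1}(|w|)\}.
\end{equation}
The map $f_0$ satisfies it on $K$. A map satisfying it on $X$ is proper and
satisfies \eqref{eq:main}.

Assume that $p\ge n$. (If $p=n-1$, omit injectivity in what follows; if $p<n-1$, omit the
immersion condition as well.) Exhaust $X$ by compact $\Oscr(X)$-convex sets
$K=K_0\subset K_1\subset\cdots$, each contained in the interior of the next. Given
$\epsilon_0>0$, we find holomorphic maps $f_i=(z_i,w_i)$ on $X$ and numbers
$0<\epsilon_i<\epsilon_{i-1}/2$ such that for every $i\ge1$:
\begin{enumerate}[\rm (i)]
\item $|f_i-f_{i-1}|<\epsilon_{i-1}$ on $K_{i-1}$;
\item every holomorphic map $f$ on $X$ with $|f-f_i|\le2\epsilon_i$ on $K_i$ satisfies
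\eqref{eq:good} on $K_i$ and is an injective immersion on $K_{i-1}$.
\end{enumerate}
Suppose that $f_{i-1}$ has been found; it satisfies \eqref{eq:good} on $K_{i-1}$. Theorem
\ref{th:step}, applied with $\phi=\max\{\rho,h^{-1}(|w_{i-1}|)\}$, gives a map $\tilde z$
such that $|\tilde z-z_{i-1}|<\epsilon_{i-1}$ on $K_{i-1}$ and $(\tilde z,w_{i-1})$ satisfies
\eqref{eq:good} on $K_i$. By (B), a small perturbation of $(\tilde z,w_{i-1})$ is an
injective immersion $f_i$ which satisfies (i), and also \eqref{eq:good} on $K_i$.
By compactness and the Cauchy estimates, (ii) holds if $\epsilon_i$ is small enough.

By (i), the sequence $f_i$ converges to a holomorphic map $f$ on $X$ with
$|f-f_i|\le2\epsilon_i$ on $K_i$ for all $i\ge0$. By (ii), $f$ is an injective immersion
satisfying \eqref{eq:good} on $X$. Hence it is a proper embedding satisfying
\eqref{eq:main}, and $|f-f_0|\le2\epsilon_0$ on $K$.
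\end{proof}

\section{Proof of Theorem \ref{th:step}}\label{sec:step}

We begin with two classical facts, whose short proofs we include. The first goes back to
Grauert \cite{Grauert}. The second is an easy case of Bishop's form of the
Stone--Weierstrass theorem \cite{BishopSW}.

\begin{lemma}\label{lem:fibres}
Maps with discrete fibres are dense in $\Oscr(X)^n$.
\end{lemma}

\begin{proof}
There is a finite dimensional subspace $Q\subset\Oscr(X)^n$ whose elements take arbitrarily
prescribed values at any $n+1$ distinct points: compose an injective map $X\to\C^{2n+1}$,
given by (B), with all polynomial maps of degree at most $n$. Let $Y\subset X^{n+1}$ be the
set of tuples $(x_0,\dots,x_n)$ of distinct points. Given $\pi\in\Oscr(X)^n$, the equations
\[
	(\pi+q)(x_j)=(\pi+q)(x_0),\qquad j=1,\dots,n,
\]
have maximal rank $n^2$ with respect to $q\in Q$. They therefore define a complex submanifold
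$Z\subset Y\times Q$ of dimension $n+\dim Q$. By Sard's theorem, for almost every $q$ the
fibre $Z_q\subset Y$ is empty or an $n$-dimensional manifold. For such $q$ the map $\pi+q$
has discrete fibres. Otherwise it would be constant on an embedded complex disc $\Delta$,
and $Z_q$ would contain the $(n+1)$-dimensional manifold $\Delta^{n+1}\cap Y$.
\end{proof}

In the next two lemmas, $\pi=(\tau,u):X\to\C^{n-1}\times\C$ is a holomorphic map with
discrete fibres, and $M$ is a compact subset of $\{\re u=0\}$.

\begin{lemma}\label{lem:SW}
Every continuous function $\psi:M\to\C$ is a uniform limit of polynomials in the $n-1$
components of $\re\tau$ with coefficients in $\Oscr(X)$.
\end{lemma}

\begin{proof}
Let $\eta>0$. For $a\in\pi(M)$ choose $F_a\in\Oscr(X)$ which agrees with $\psi$ on the finite
set $M\cap\pi^{-1}(a)$. By compactness, $|F_a-\psi|<\eta$ on $M\cap\pi^{-1}(U_a)$ for some
neighbourhood $U_a$ of $a$. If $\{\chi_j\}$ is a continuous partition of unity on $\pi(M)$
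subordinate to a finite cover $\{U_{a_j}\}$, then
\[
	\Big|\sum_j(\chi_j\circ\pi)F_{a_j}-\psi\Big|<\eta\quad\text{on } M.
\]
By the Weierstrass theorem, this remains true when the functions $\chi_j\circ\pi$ are
replaced by suitable polynomials in $\pi$ and $\bar\pi$. Finally, on $M$ we have
$\bar\pi=(2\re\tau-\tau,\,-u)$.
\end{proof}

We come to the main lemma. Here $\langle\cdot,\cdot\rangle$ is the Hermitian inner product
on $\C^{n+1}$.

\begin{lemma}\label{lem:key}
For every holomorphic map $z:X\to\C^{n+1}\setminus\{0\}$ and every $\epsilon\in(0,1)$ there
is a holomorphic map $v:X\to\C^{n+1}$ such that
\begin{equation}\label{eq:orth}
	|\langle v,z\rangle|<\epsilon\,|v|\,|z|\quad\text{on } M.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a sum of Gaussians without cancellation.}
Identify $\C^n$ with the space of polynomials of degree at most $n-1$ in a variable $T$,
with the orthonormal basis $1,T,\dots,T^{n-1}$. For $k\in\Z^{n-1}$ let $\nu(k)$ be the number
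of odd entries of $k$. For $\zeta\in\C^{n-1}$ put
\[
	g_k(\zeta)=\exp\Big(-\sum_{j=1}^{n-1}(\zeta_j-k_j)^2\Big),\qquad
	G(\zeta)=\sum_{k\in\Z^{n-1}}g_k(\zeta)\,T^{\nu(k)}\in\C^n.
\]
(If $n=1$, there is one term and $G=1$.) Note that
$|g_k(\zeta)|=e^{|\im\zeta|^2-|k-\re\zeta|^2}$. We claim that
\begin{equation}\label{eq:lower}
	|G(\zeta)|\ge c\,e^{|\im\zeta|^2},\qquad \zeta\in\C^{n-1},
\end{equation}
where $c>0$ depends only on $n$. Indeed, $G$ factors as
\[
	G(\zeta)=\prod_{j=1}^{n-1}\bigl(\theta_0(\zeta_j)+\theta_1(\zeta_j)T\bigr),
	\qquad \theta_\sigma(\lambda)=\sum_{l\in\sigma+2\Z}e^{-(\lambda-l)^2}.
\]
Given $\lambda\in\C$, let $\sigma$ be the parity of an integer nearest to $\re\lambda$.
The term indexed by this integer dominates the series $\theta_\sigma(\lambda)$:
\[
	e^{-(\im\lambda)^2}|\theta_\sigma(\lambda)|
	\ge e^{-1/4}-2\sum_{l=1}^\infty e^{-(2l-1/2)^2}>0.77-0.22>\tfrac12 .
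\]
So the $j$-th factor of $G(\zeta)$ has norm at least $\frac12e^{(\im\zeta_j)^2}$. A product
of $n-1$ polynomials $a_j+b_jT$ of norm one is never zero, so by compactness its norm has
a positive lower bound. This proves \eqref{eq:lower}.

\smallskip
\emph{Step 2: definition of $v$.}
Since $\dim_\R X=2n$, the smooth map $z/|z|:X\to S^{2n+1}$ omits a point. The complement of
this point is contractible, so the Hermitian vector bundle with fibre $\xi^\perp$ at
$\xi\in S^{2n+1}$ is trivial over it. Hence there are complex linear isometries
\[
	E(x):\C^n\to z(x)^\perp\subset\C^{n+1}
\]
depending continuously on $x\in X$. Let $\eta>0$. Lemma \ref{lem:SW}, applied to the entries
of $E$, gives an $(n+1)\times n$ matrix $V(x,t)$, polynomial in $t\in\R^{n-1}$ with
coefficients holomorphic in $x\in X$, such that in the operator norm
\[
	\|V(x,\re\tau(x))-E(x)\|<\eta,\qquad x\in M.
\]
For $m\ge1$ define
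\begin{equation}\label{eq:v}
	v(x)=\sum_{k\in\Z^{n-1}}g_k(m\tau(x))\,V(x,k/m)\,T^{\nu(k)}.
\end{equation}
The series converges locally uniformly on $X$, since $g_k$ has Gaussian decay in $k$ and $V$
has polynomial growth. Thus $v:X\to\C^{n+1}$ is holomorphic.

\smallskip
\emph{Step 3: the estimate.}
Fix $x\in M$. We compare $v(x)$ with the vector
\[
	y=E(x)G(m\tau(x))=\sum_k g_k(m\tau(x))\,E(x)\,T^{\nu(k)}.
\]
It is orthogonal to $z(x)$, and $|y|\ge c\,e^{|m\im\tau(x)|^2}$ by \eqref{eq:lower}.
Put $s=\re\tau(x)$ and $r_k=|k-ms|$. The polynomial $t\mapsto V(x,s+t)-V(x,s)$ has no
constant term, and its coefficients are bounded uniformly in $x\in M$. Evaluating it at
$t=(k-ms)/m$, we get
\[
	\|V(x,k/m)-E(x)\|\le(\eta+A/m)\,e^{r_k},
\]
where $A$ is independent of $x\in M$, $k$, and $m$. Therefore
\[
	|v(x)-y|\le(\eta+A/m)\,e^{|m\im\tau(x)|^2}\sum_k e^{r_k-r_k^2}
	\le C(\eta+A/m)\,|y|,
\]
where $C=c^{-1}\sup_{t\in\R^{n-1}}\sum_k e^{|k-t|-|k-t|^2}$ is finite and depends only
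on $n$. Choose first $\eta$ (and with it $V$ and $A$) and then $m$ so that
$C(\eta+A/m)<\epsilon/2$. Then $|v(x)|>|y|/2>0$ and
\[
	|\langle v(x),z(x)\rangle|=|\langle v(x)-y,z(x)\rangle|
	\le\tfrac{\epsilon}{2}\,|y|\,|z(x)|<\epsilon\,|v(x)|\,|z(x)|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:step}]
Call $u\in\Oscr(X)$ \emph{generic} if it is the last component of a holomorphic map
$X\to\C^n$ with discrete fibres. Generic functions are dense by Lemma \ref{lem:fibres}.
Note also that the image of a holomorphic map $X\to\C^{n+1}$ has measure zero, so the map
can be made zero-free by adding an arbitrarily small constant vector.

\smallskip
\emph{A special case.}
Suppose that $K=L\cap\{\re u\le0\}$ with $u$ generic. No convexity of $K$ or $L$ is needed
in this case. We may assume that $z$ has no zeros. Put $M=L\cap\{\re u=0\}\subset K$, and
choose $\epsilon\in(0,1)$ with $\sqrt{1-\epsilon^2}\,|z|>\phi$ on $M$. Let $v$ be given by
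Lemma \ref{lem:key}. Since \eqref{eq:orth} is stable under small perturbations, we may assume
that $v$ has no zeros either. The distance from the origin to the line $z(x)+\C v(x)$ equals
\[
	d(x)=\Bigl(|z(x)|^2-\frac{|\langle v(x),z(x)\rangle|^2}{|v(x)|^2}\Bigr)^{1/2}.
\]
This function is continuous on $X$, and $d>\phi$ on $M$ by \eqref{eq:orth}. By compactness
there is a $\delta>0$ such that $d>\phi$ on $L\cap\{0\le\re u\le2\delta\}$. The holomorphic maps
\[
	\tilde z_m=z+e^{m(u-\delta)}v,\qquad m=1,2,\dots,
\]
have the following properties.
\begin{enumerate}[\rm (a)]
\item On $K$ we have $\tilde z_m\to z$ uniformly as $m\to\infty$.
\item On $L\cap\{0\le\re u\le2\delta\}$ we have $|\tilde z_m|\ge d>\phi$ for every $m$.
\item On $L\cap\{\re u\ge2\delta\}$ we have
$|\tilde z_m|\ge e^{m\delta}\min_L|v|-\max_L|z|\to\infty$.
\end{enumerate}
Hence $|\tilde z_m|>\phi$ on $L$ for all large $m$, which settles the special case.

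\smallskip
\emph{The general case.}
The compact set $B=\{x\in L:|z(x)|\le\phi(x)\}$ is disjoint from $K$. As $K$ is
$\Oscr(X)$-convex, for each $b\in B$ there is an $F\in\Oscr(X)$ with $|F|<1$ on $K$ and
$F(b)>1$. A generic function $u$ close to $F-1$ satisfies $\re u<0$ on $K$ and $\re u>0$
near $b$. So there are finitely many generic functions $u_1,\dots,u_\ell$ with $\re u_j<0$
on $K$ such that the sets $\{\re u_j>0\}$ cover $B$. Put
\[
	L_\ell=L,\qquad L_{j-1}=L_j\cap\{\re u_j\le0\}\quad(j=\ell,\dots,1).
\]
Then $K\subset L_0\subset L\setminus B$, so $|z|>\phi$ on $L_0$. Applying the special case
successively to the pairs $L_0\subset L_1$, \dots, $L_{\ell-1}\subset L_\ell$ gives
a holomorphic map $\tilde z:X\to\C^{n+1}$, as close to $z$ on $K$ as we wish, with
$|\tilde z|>\phi$ on $L$.
\end{proof}

\end{document}
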